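# Optimal SDP-hardness of Sparsest Cut on graphs of bounded treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braun, Pokutta and Roy gave a size lower bound of $n^{\Omega(\log n/\log\log n)}$ for semidefinite programs approximating SparsestCut within $16/15-\varepsilon$ on supply graphs of bounded treewidth. We raise the factor to $2-\varepsilon$, which is optimal, and the size bound to $2^{n^c}$. The treewidth depends on $\varepsilon$, but $c>0$ is an absolute constant. No complexity assumption is used. We also show that, for large constant treewidth, the smallest linear and semidefinite formulations have size $2^{n^{1-o(1)}}$ for factors below $3/2$, and $2^{n^{1/2\pm o(1)}}$ for factors in $[12/7,7/4)$.

## 1 Introduction

The SparsestCut problem asks for a cut minimizing the ratio of separated capacity to separated demand. If the pairs of positive capacity form a graph of bounded treewidth, linear programming gives a $2$-approximation [GTW13]. We ask whether semidefinite programming can do better.

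Write $\mathrm{fc}_{\rm LP}(n,k,\alpha)$ and $\mathrm{fc}_{\rm SDP}(n,k,\alpha)$ for the least size of a formulation achieving factor $\alpha$ on instances with $n$ vertices and treewidth at most $k$. Braun, Pokutta and Roy [BPR15, Theorem 6.1] give superpolynomial bounds with $k=2$, for the factor $2-\varepsilon$ in the linear case and $16/15-\varepsilon$ in the semidefinite case. We show that for bounded treewidth the threshold is $2$ in both cases.

**Theorem 1.1 (SDP-hardness of SparsestCut).** *There is an absolute constant $c>0$ with the following property. For every $\varepsilon\in(0,1)$ there is a $k$ such that, for all large $n$,*
$$\mathrm{fc}_{\rm SDP}(n,k,2-\varepsilon)\ge 2^{n^c}.$$

**Theorem 1.2 (Size versus factor).**

1. *For every integer $l\ge1$ and every $1\le\alpha<2-2^{-l}$ there are $k,C$ such that $\mathrm{fc}_{\rm SDP}(n,k,\alpha)\ge 2^{n^{1/l}/\log^C n}$ for all large $n$.*
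2. *For all $k\ge 1$, we have $\mathrm{fc}_{\rm LP}(n,k,12/7)\le n^{O(k\sqrt n)}$.*

In particular, the constant $c$ cannot exceed $1/2$. Our value of $c$ is very small, and we do not optimize it. Our treewidth grows as $\varepsilon\to0$, and we do not improve the factor for treewidth exactly $2$.

### Related work

The $2$-approximation of Gupta, Talwar and Witmer [GTW13] needs only $O(k\log n)$ rounds of the Sherali–Adams hierarchy, so $\mathrm{fc}_{\rm LP}(n,k,2)\le n^{O(k\log n)}$. They also proved Unique Games hardness within $2-\varepsilon$ for constant treewidth. The Unique Games theorem [Ope26a] turns this into NP-hardness, which does not by itself give an unconditional size bound. Moreover, Unique Games has subexponential relaxations [BRS11], so a reduction from it yields an exponent that tends to zero with the completeness error.

For linear programs, [CMM09, KMR17] together with the reduction in [BPR15] give size $2^{n^{c(\varepsilon)}}$, again with $c(\varepsilon)\to0$. For semidefinite programs, Kothari and Lin [KL26] strengthened the lifting theorem of Lee, Raghavendra and Steurer [LRS15] to nearly exponential size. Substituting their bound for Max-3-XOR into the earlier reductions improves the size but not the factor.

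### Contribution

*A MaxCut-type gadget of linear size.* We construct demands that the Lasserre hierarchy separates almost completely after linearly many rounds, while actual cuts of small capacity separate barely more than half. The supply graph has components of constant size. The ideas of thresholding a random additive score and reading labels from a gradient are borrowed from the recent direct hardness proofs for Vertex Cover and uniform Sparsest Cut [Ope26b]. We use no result of those papers.

*Powering of constant depth.* The powering operation of [LR10, GTW13, BPR15] reaches the factor $2$ only in the limit, and each round increases the exponent of the instance size. We replace it with a construction of constant depth whose gap is exactly $2$. This makes $c$ independent of $\varepsilon$.

| Factor | Paradigm | Size | Source |
|---|---|---|---|
| $2$ | LP | at most $n^{O(k\log n)}$ | [GTW13] |
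| $2-\varepsilon$ | LP, SDP | at least $2^{n^c}$ | Theorem 1.1 |
| in $[12/7,7/4)$ | LP, SDP | $2^{n^{1/2\pm o(1)}}$ | Theorem 1.2 |
| below $3/2$ | LP, SDP | $2^{n^{1-o(1)}}$ | Theorem 1.2 |

*Table 1. Formulation complexity of SparsestCut for large constant treewidth $k$.*

### Outline

Section 2 collects the cited tools. Section 3 constructs a base hard problem, and Section 4 turns it into the gadget. Section 5 gives a general reduction to SparsestCut, which Section 6 uses to prove the lower bounds. The upper bound is in Section 7.

## 2 Preliminaries

### 2.1 SparsestCut and its formulations

An instance of SparsestCut$(n,k)$ assigns a nonnegative capacity and a nonnegative demand to each pair from $[n]$. The pairs of positive capacity form the *supply graph*, which has treewidth at most $k$. A cut is a function $f\colon[n]\to\{\pm1\}$, and $\mathrm{cap}(f)$ and $\mathrm{dem}(f)$ are the capacity and demand it separates. An instance is *sound* if $\mathrm{dem}(f)\le\mathrm{cap}(f)$ for every cut.

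A formulation with factor $\alpha$ is a $(1/\alpha,1)$-approximate formulation in the sense of [BPR15, Section 4]. It is a polyhedron or spectrahedron containing a point for every cut. For every sound instance, $\mathrm{cap}$ and $\mathrm{dem}$ must extend to affine functions satisfying $0\le\mathrm{dem}\le\alpha\,\mathrm{cap}$ on this set. The size is the number of inequalities or the order of the matrices. The factorization theorem of [BPR15] gives
$$\mathrm{fc}_{\rm LP}(n,k,\alpha)\ge \mathrm{fc}_{\rm SDP}(n,k,\alpha)\ge \operatorname{rk}_{\rm psd}\big[\mathrm{cap}(f)-\mathrm{dem}(f)/\alpha\big]-1, \tag{1}$$
where the rows are the sound instances and the columns are the cuts.

### 2.2 The Lasserre hierarchy and lifting

A *pseudoexpectation* of degree $D$ on $\{0,1\}^m$ is a linear functional $\tilde{\mathbb E}$ on polynomials of degree at most $D$, with $\tilde{\mathbb E}1=1$ and $\tilde{\mathbb E}p^2\ge0$ for $\deg p\le D/2$. On any $D/2$ variables it is given by an actual distribution, its *local distribution*. A $\kappa$-junta is a function of at most $\kappa$ variables. Let $T_\rho$ be the usual noise operator on the cube.

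**Theorem 2.1 ([KL26, Theorem 1.10 and Proposition 3.6]).** *Let $\tilde{\mathbb E}$ have even degree $D\le m$. Let $g\colon\{0,1\}^m\to[0,1]$ have degree at most $D$, and suppose $\tilde{\mathbb E}T_\rho g<-\varepsilon$, where $\rho,\varepsilon\in(0,1)$. For $N\ge2m$ and any integer $2\le p\le\lceil D/4\rceil$, the matrix $g(y_S)$, indexed by $S\in\binom{[N]}m$ and $y\in\{0,1\}^N$, has psd rank at least*
$$\left(\frac{ND\log(1/\rho)}{Cmp\log^2p}\right)^{p/2}\frac{\varepsilon}{2^{m+1}}.$$
*Here $C$ is absolute and $S$ is read in increasing order.*

We need a version in which each variable has few possible positions. For $\hat y\in\{0,1\}^{m\times b}$ and a *pointer* $q\in[b]^m$, put $\hat y_q=(\hat y_{i,q_i})_{i\le m}$.

**Lemma 2.2.** *Fix $\kappa,W,\varepsilon,\gamma>0$. Let $g=\sum_iw_ig_i$ be nonnegative on $\{0,1\}^m$, where the $g_i$ are $[0,1]$-valued $\kappa$-juntas and $\sum_i|w_i|\le W$. Suppose $\tilde{\mathbb E}g\le-\varepsilon$ for a pseudoexpectation of degree at least $\gamma m$. For large $m$ and some $b=O(\log^2m)$, the matrix $(q,\hat y)\mapsto g(\hat y_q)$ has psd rank at least $2^m$.*

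*Proof.* Each $T_\rho g_i-g_i$ is a $\kappa$-junta of absolute value at most $\kappa(1-\rho)$. Hence $\tilde{\mathbb E}T_\rho g<-\varepsilon/2$ for a constant $\rho<1$. Apply Theorem 2.1 to $g/W$ with $D=\Theta(m)$, $p=\lceil D/4\rceil$ and $N=mb$. If $b$ is a large multiple of $\log^2m$, the psd rank is at least $8^m$.

Group the rows $S=\{s_1<\dots<s_m\}$ by the nondecreasing sequence $(\lceil s_i/b\rceil)_i$. There are at most $4^m$ groups. Up to repeated columns, each group is a submatrix of the matrix in the lemma. The claim follows from subadditivity of psd rank. ∎

### 2.3 Expansion and influences

We call the hyperedges of a hypergraph *faces*. For a uniformly random face of an $r$-partite hypergraph and $S\subseteq[r]$, let $\mathbb E_S$ be the conditional expectation given the vertices in the parts $S$.

**Theorem 2.3 ([KO18], [DD19, Theorem 7.1]).** *For every $r\ge 3$ and $\lambda>0$ there are $\Delta$ and a sequence of $r$-partite $r$-uniform hypergraphs with the following properties. The numbers of faces tend to infinity with bounded consecutive ratios. Every vertex lies in between $1$ and $\Delta$ faces. The part-preserving automorphisms act transitively on the faces. Finally,*
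$$\|\mathbb E_S\mathbb E_T-\mathbb E_{S\cap T}\|_{L^2\to L^2}\le\lambda\qquad(S,T\subseteq[r]).\tag{2}$$

These are the coset complexes of Kaufman and Oppenheim. Inequality (2) is the bound of Dikstein and Dinur on colored walks, applied in the links of the faces of type $S\cap T$. It holds equally for functions with values in a Euclidean space.

The next statement is [DMR09, Theorem 3.1], specialized to the random walk on the $5$-cycle.

**Theorem 2.4.** *For every $\gamma>0$ there is an $\eta>0$ such that the following holds for all $d$. If $G\colon\mathbb Z_5^d\to[0,1]$ has mean at least $\gamma$ and all influences $\mathbb E\operatorname{Var}_{s_i}G$ are at most $\eta$, then $G(s)G(s')>0$ for some $s,s'$ with $s-s'\in\{\pm1\}^d$.*

We also use two standard facts about the Ornstein–Uhlenbeck semigroup on Gaussian space:
$$\nabla P_th=e^{-t}P_t\nabla h,\qquad |\nabla P_th|^2\le \frac{P_t(h^2)}{e^{2t}-1}.\tag{3}$$

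## 3 A base hard problem

Fix $d$ and $0<\lambda<1/12$. Constants in this section may depend on both. Take a large hypergraph from Theorem 2.3 with $d+3$ parts, and write a random face as
$$(v_1,\dots,v_d,\ o,\ u,u').$$
We call the $v_i$ *seeds* and $o$ the *hub*, and put $v=(v_1,\dots,v_d)$. The pairs $uu'$ form a bipartite graph with edge set $E$. By transitivity, a random face gives a uniformly random edge.

On this graph we place an expander code [SS96] with random right-hand sides. Fix a finite field $\mathbb F$ of characteristic $2$ with $|\mathbb F|\ge\Delta$ and $|\mathbb F|^{4\lambda}>2$. There is a variable $y_e\in\mathbb F$ for each edge, so $y$ consists of $m=|E|\log_2|\mathbb F|$ bits.

For each vertex $u$ on either side, let $C_u$ be a Reed–Solomon code of dimension $\lfloor4\lambda\deg u\rfloor$ on the edges at $u$. Its dual has distance greater than $4\lambda\deg u$. The *constraint at $u$* is $y|_u\in t_u+C_u$, and the words of this coset are *valid at $u$*. We choose the shifts $t_u$ so that:

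> $(*)$ For every choice of one valid word per vertex, at most $12\lambda|E|$ edges receive the same value from both ends.

Uniformly random shifts satisfy $(*)$ with positive probability. Indeed, there are at most $|\mathbb F|^{8\lambda|E|}$ choices of codewords, and each violates $(*)$ with probability at most $2^{|E|}|\mathbb F|^{-12\lambda|E|}$.

**Lemma 3.1 (Completeness).** *There is a pseudoexpectation of degree $\Omega(m)$ whose local distributions satisfy all the constraints.*

*Proof.* We follow [Gri01, Sch08]. For a family $c=(c_u)$ with $c_u\in C_u^\perp$, put
$$\partial c=\sum_uc_u\in\mathbb F^E,\qquad \mu(c)=\frac1{|E|}\sum_{u:c_u\ne0}\deg u.$$
Write $\mu=\mu(c)$. By (2) and the expander mixing lemma, at most $(\mu^2/4+\lambda\mu/2)|E|$ edges have both ends in the support of $c$. Only these edges can cause cancellation. Thus the Hamming weight satisfies
$$|\partial c|\ge(4\lambda-\mu/2-\lambda)\mu|E|\ge\lambda\mu|E|\qquad\text{if }\mu\le4\lambda.\tag{4}$$

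For $a\in\mathbb F^E$, let $\chi_a(y)=(-1)^{\operatorname{Tr}\langle a,y\rangle}$. If $|a|\le\lambda^2|E|$, call $a$ *derivable* when $a=\partial c$ for some $c$ with $\mu(c)\le\lambda$. This $c$ is unique by (4). Set $\tilde{\mathbb E}\chi_a=(-1)^{\operatorname{Tr}\sum_u\langle c_u,t_u\rangle}$ for derivable $a$, and $\tilde{\mathbb E}\chi_a=0$ otherwise.

On vectors of weight at most $\lambda^2|E|/2$, write $a\sim a'$ if $a+a'$ is derivable. This relation is transitive: the sum of two witnesses has $\mu\le2\lambda$, and hence $\mu\le\lambda$ by (4). The signs multiply when witnesses are added. So the moment matrix is block diagonal with positive semidefinite blocks of rank one, and $\tilde{\mathbb E}$ is a pseudoexpectation of degree $\Omega(m)$.

The indicator of the constraint at $u$ is the average of $(-1)^{\operatorname{Tr}\langle c_u,y+t_u\rangle}$ over $c_u\in C_u^\perp$. Its pseudoexpectation is therefore $1$. ∎

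The *scope* of a seed consists of the edges at those vertices of the bipartite graph that share a face with the seed. A *label* is an assignment to the scope that satisfies the constraints at these vertices. Scopes have bounded size, so we can number the labels of each seed by distinct elements of a fixed set $[L]$. Let $Z(v)\subseteq[L]^d$ be the set of tuples of labels for $v_1,\dots,v_d$ that agree wherever their scopes overlap.

Players who see disjoint sets of seeds can almost never name compatible labels.

**Lemma 3.2 (Soundness).** *Let $S,T\subseteq[d]$ be disjoint, with $i\in S$ and $j\in T$. For any functions $A=A(v_S)$ and $B=B(v_T)$ with values in $[L]$,*
$$\Pr\big[\exists z\in Z(v):\ z_i=A,\ z_j=B\big]\le16\lambda^{1/3}.$$

*Proof.* Sample a whole face and put $\eta=\lambda^{1/3}$. When $A$ is a label of $v_i$, it induces a valid word $A|_u$ at $u$. Call a word *popular at $u$* if, conditionally on $u$, it equals $A|_u$ with probability at least $\eta$.

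Let $G$ be the unit vector indexed by $A|_u$ if this word exists and is unpopular, and zero otherwise. Let $G'$ be the unit vector indexed by $B|_u$ if this word exists, and zero otherwise. These are functions of $(u,v_S)$ and $(u,v_T)$, respectively. By (2),
$$\mathbb E\langle G,G'\rangle\le\mathbb E\big\langle\mathbb E[G\mid u],\mathbb E[G'\mid u]\big\rangle+\lambda\le\eta+\lambda .$$
This bounds the probability that $A$ and $B$ agree on an unpopular word at $u$. The same bound holds at $u'$.

On the rest of the event in the lemma, $A|_u$ and $A|_{u'}$ are both popular and agree on the edge $uu'$. Each vertex has at most $1/\eta$ popular words. Choosing one at random at every vertex that has any, and applying $(*)$, shows that such edges form a fraction at most $12\lambda/\eta^2$. The total is at most $2\eta+2\lambda+12\lambda/\eta^2\le16\eta$. ∎

## 4 A MaxCut-type gadget of linear size

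**Theorem 4.1.** *For every $\delta\in(0,1)$ there are a constant $K$ and an unbounded sequence of integers $m$, with bounded consecutive ratios, for which the following objects exist:*

- *a set $\mathcal X$, partitioned into at most $Km$ blocks of size at most $K$, with capacities only inside the blocks;*
- *a symmetric distribution on pairs $(x,x')\in\mathcal X^2$, with marginal $\pi$;*
- *functions $\beta_x\colon\{0,1\}^m\to\{\pm1\}$, where those of one block depend on a common set of at most $K$ bits;*
- *a pseudoexpectation $\tilde{\mathbb E}$ of degree at least $m/K$.*

*They have these properties.*

1. *For every $y$, the cut $x\mapsto\beta_x(y)$ has $\pi$-mean $0$ and capacity $\delta$. Moreover, $\tilde{\mathbb E}\Pr_{x,x'}[\beta_x=\beta_{x'}]\le\delta$.*
2. *The operator $A$ on $L^2(\pi)$ given by $\langle f,Af'\rangle=\mathbb E f(x)f'(x')$ can be written as $A_+-A_-$, where*
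$$A_+\succeq\Pi,\qquad A_-\succeq0,\qquad A_++A_-\preceq I,$$
*and $\Pi$ is the projection onto the constants. Every cut $f$ satisfies $\langle f,A_-f\rangle\le\delta+\mathrm{cap}(f)$.*

We use the problem of Section 3. The parameters are chosen in the order $\delta,\delta_0,d,\lambda$, and we put $\tau=\delta_0\sqrt d$.

For a hub $o$, take the union of the scopes of all seeds sharing a face with $o$. Let $\Omega_o$ be the support of the local distribution on these variables. The block of $o$ consists of the pairs $(o,R)$ with $R\subseteq\Omega_o$. An assignment $y$ determines a point of $\Omega_o$: its restriction if that lies in $\Omega_o$, and a fixed default point otherwise. Put $\beta_{(o,R)}(y)=1$ exactly when this point belongs to $R$.

Let $a\in\mathbb R^d$ and $g\in\mathbb R^{d\times L}$ be independent standard Gaussian vectors. Define $a_*$ by $\Pr[a_1>a_*]=1/4$, and call coordinate $i$ *active* if $a_i>a_*$. Put $\varphi(t)=\min\{1,(t-a_*)_+\}$. If $v$ and $o$ lie in a common face, each $\omega\in\Omega_o$ induces a tuple $z\in Z(v)$. Its *score* is
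$$\sigma(\omega)=\sum_{i=1}^d\varphi(a_i)\tanh(g_{i,z_i}).$$

*Capacities.* As $\theta$ runs through $\mathbb R$, the points $(o,\{\sigma>\theta\})$ trace a path from $(o,\Omega_o)$ to $(o,\emptyset)$. The capacity of a pair is $\delta$ times the probability, over $(v,o,a,g)$, that it is an edge of this path.

*Pairs.* Sample $v,a,g$. Sample hubs $o,o'$ independently given $v$, and independent uniform $\theta,\theta'\in[-\tau,\tau]$. Output
$$x=(o,\{\sigma>\theta\}),\qquad x'=(o',\{-\sigma>\theta'\}).$$
Replacing $g$ with $-g$ negates the score, so this distribution is symmetric.

**Lemma 4.2 (Completeness).** *Property 1 holds for a suitable $\delta_0=\delta_0(\delta)$ and all large $d$.*

*Proof.* A fixed point of $\Omega_o$ leaves the set $\{\sigma>\theta\}$ exactly once as $\theta$ increases, so the capacity is $\delta$. At a fixed point, $\sigma-\theta$ is symmetric and has no atoms, so the mean is $0$.

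The score of a fixed point is a sum of $d$ independent copies of a fixed nonzero bounded symmetric variable. By the central limit theorem, we can choose $\delta_0$ so that $\Pr[|\sigma|\le\tau]\le\delta$ for all large $d$. Under the joint local distribution for $o$ and $o'$, the two points induce the same labels on $v$, and hence have the same score. If its absolute value exceeds $\tau$, then $\beta_x\ne\beta_{x'}$. ∎

Let $Qf=\mathbb E[f(x)\mid v,a,g]$, and let $J_+$ and $J_-$ project onto the functions that are even and odd in $g$. Put $A_\pm=Q^*J_\pm Q$. Then $A=A_+-A_-$. The three operator inequalities hold because $Q$ is a contraction that preserves means. The last assertion of Theorem 4.1 is trivial when $\mathrm{cap}(f)>1$, so the following lemma completes the proof.

**Lemma 4.3 (Soundness).** *If $d$ is large enough and then $\lambda$ is small enough, every cut $f$ with $\mathrm{cap}(f)\le1$ satisfies $\|J_-Qf\|_2^2\le\delta$.*

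*Proof.* Put $h=J_-Qf$, so that $|h|\le1$, and suppose $\|h\|_2^2>\delta$. In this proof, *constants* depend only on $\delta$. Pointwise statements are meant almost everywhere.

**Step 1: gradient bounds.** Let
$$F(v,o,a,g)=\mathbb E_{\theta\in[-\tau,\tau]}\, f(o,\{\sigma>\theta\}).$$
Then $h=\mathbb E[J_-F\mid v,a,g]$. The function $F$ is Lipschitz in $(a,g)$. When $i$ is inactive, $F$ depends neither on $v_i$ nor on row $i$ of $g$.

For almost every $(a,g)$, two points of $\Omega_o$ have equal scores only if their labels agree in all active coordinates. In that case their scores agree in a neighborhood of $(a,g)$. So the path is locally constant, and $\nabla F$ is a sum of terms $\pm\nabla\sigma(\omega)/\tau$, with at most one term for each sign change of $f$ along the path.

Let $N(v,a,g)$ be the number of these sign changes, averaged over $o$ given $v$ and over $\pm g$. Then $\mathbb EN\le1/\delta$. For $H\in\mathbb R^{d\times L}$, put
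$$H|_z=(H_{i,z_i})_{i\le d},\qquad [H]_v=\max_{z\in Z(v)}\big|H|_z\big|,$$
where $|\cdot|$ is the Euclidean norm. The formula for $\sigma$ gives
$$|\nabla h|\le\frac{\sqrt2\,N}{\delta_0},\qquad |\partial_{a_i}h|\le\frac{\varphi'(a_i)N}{\tau},\qquad \langle\nabla_gh,H\rangle\le\frac{N\,[H]_v}{\delta_0}.\tag{5}$$

**Step 2: a smoothed gradient is large on some tuple of labels.** As in Ledoux's semigroup argument [Led94], (3) gives
$$\langle h,h-P_th\rangle=\int_0^t\mathbb E\langle\nabla h,\nabla P_sh\rangle\,ds\le\sqrt{2t}\;\mathbb E|\nabla h|.$$
By (5), this is at most $\delta/2$ for a constant $t>0$. Hence the Hermite components of $h$ up to some constant degree $k_0$ have total squared norm at least $\delta/4$.

Let $P$ be the Ornstein–Uhlenbeck operator acting on $g$ alone, with $e^{-t}=2^{-1/2}$. Let $T$ resample each $a_i$ independently with probability $4/5$. Put
$$H=\nabla_gTPh,\qquad N^*=TPN.$$
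The operator $TP$ is diagonal in the Hermite basis, with eigenvalues at least $5^{-j}$ in degree $j$. Since $h$ is odd in $g$, the Gaussian Poincaré inequality gives
$$\mathbb E|H|^2\ge\|TPh\|_2^2\ge25^{-k_0}\delta/4.$$
By (3), we have $|H|\le1$ and $H=2^{-1/2}TP\nabla_gh$. Pairing this identity with $H$ and using (5) gives $|H|^2\le N^*[H]_v/\delta_0$. Also $\mathbb EN^*\le1/\delta$. By Markov's inequality there is therefore a constant $\gamma>0$ such that
$$\Pr\big[\,[H]_v\ge\gamma\ \text{ and }\ N^*\le1/\gamma\,\big]\ge\gamma.\tag{6}$$

**Step 3: small influences.** For $s\in\mathbb Z_5^d$, let $T_s$ act on each coordinate $a_i$ as follows:

- if $s_i=0$, keep $a_i$;
- if $s_i=2$, resample $a_i$ conditionally on being active;
- otherwise, resample $a_i$ conditionally on being inactive.

Then $T=\mathbb E_sT_s$. Put $H_s=\nabla_gT_sPh$ and $I(s)=\{i:s_i\in\{0,2\}\}$. We have $H=\mathbb E_sH_s$ and $|H_s|\le1$, and the rows of $H_s$ outside $I(s)$ vanish. If $s-s'\in\{\pm1\}^d$, then $I(s)$ and $I(s')$ are disjoint.

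The derivative $\varphi'$ is supported on a fixed bounded interval. By (5), the oscillation of $h$ as a function of $a_i$ is thus at most $O(1/\tau)\,\mathbb E_{a_i}N$. If $s$ and $s'$ differ only in coordinate $i$, then (3) gives
$$|H_s-H_{s'}|^2\le2P|T_sh-T_{s'}h|\le O(1/\tau)\,PT_s\mathbb E_{a_i}N.$$
Since $N\ge0$, we have $T\mathbb E_{a_i}N\le\frac54TN$. Averaging over $s$ yields, pointwise and for all $i$ simultaneously,
$$\mathbb E_{s,s_i'}|H_s-H_{s'}|^2\le O(N^*/\tau).\tag{7}$$

**Step 4: lists.** The vector $\nabla_gT_sPJ_-F$ has norm at most $1$, and depends on the face only through $o$ and $v_{I(s)}$. Its conditional expectation given $(v,a,g)$ is $H_s$. Let $H_s^\circ$ be its conditional expectation given $(v_{I(s)},a,g)$. By (2),
$$\mathbb E|H_s-H_s^\circ|^2\le\lambda^2.$$

Let $\mathcal L_s$ be the list of positions at which $H_s^\circ$ has absolute value at least $1/d$. It has at most $d^2$ members, all in rows from $I(s)$. For fixed $(a,g)$, it depends only on $v_{I(s)}$. Say that $z$ *meets* the list if $(i,z_i)\in\mathcal L_s$ for some $i$.

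Enumerate the entries in each row of each list and apply Lemma 3.2 to pairs of entries. Together with Markov's inequality, this shows that the following both hold with probability $1-O_d(\lambda^{1/3})$:

- (a) $|H_s-H_s^\circ|\le1/d$ for every $s$.
- (b) No $z\in Z(v)$ meets two lists $\mathcal L_s,\mathcal L_{s'}$ with $I(s)\cap I(s')=\emptyset$.

For small $\lambda$, we can therefore fix $(v,a,g)$ satisfying (a), (b), (7) and the event in (6). Choose $z\in Z(v)$ with $\big|H|_z\big|\ge\gamma$, and define
$$G(s)=\Big(\big|H_s|_z\big|-\gamma/2\Big)_+.$$
This function takes values in $[0,1]$ and has mean at least $\gamma/2$. By (7), its influences are $O(1/(\gamma\tau))$, which tends to zero as $d\to\infty$.

For large $d$, Theorem 2.4 gives $s,s'$ with $I(s)\cap I(s')=\emptyset$ and $G(s)G(s')>0$. Both $H_s|_z$ and $H_{s'}|_z$ then have an entry of absolute value at least $\gamma/(2\sqrt d)\ge2/d$. By (a), the tuple $z$ meets both lists. This contradicts (b). ∎

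## 5 Reductions via templates

A template describes how several levels of the gadget are combined.

**Definition 5.1 (Template).** A *template of depth $l$* consists of:

- a finite set $U$ with levels $\ell(u)\in\{0,\dots,l\}$;
- nonnegative capacities $c_{uv}$ and direct demands $d_{uv}$ on pairs from $U$;
- *terminals* $(u,j)$ with $1\le j\le\ell(u)$ and weights $w_{u,j}\ge0$;
- *intended values* $h_u\colon\{\pm1\}^l\to\{\pm1\}$, where $h_u(\xi)$ depends only on $\xi_1,\dots,\xi_{\ell(u)}$.

It has *gap* $\Gamma$ if the following two conditions hold.

*Completeness.* Let $\xi$ be uniform, and let $\xi^{(j)}$ arise from $\xi$ by negating $\xi_j,\dots,\xi_l$. Then
$$\sum d_{uv}\Pr[h_u\ne h_v]+\sum w_{u,j}\Pr[h_u(\xi)\ne h_u(\xi^{(j)})]\ \ge\ \Gamma\sum c_{uv}\Pr[h_u\ne h_v]\ >\ 0.$$

*Soundness.* Let $\mathcal F_0\subseteq\dots\subseteq\mathcal F_l$ be any filtration of a finite probability space, with $\mathcal F_0$ trivial. Let the $X_u\in\{\pm1\}$ be any $\mathcal F_{\ell(u)}$-measurable variables. Then
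$$\sum d_{uv}\Pr[X_u\ne X_v]+\frac12\sum w_{u,j}\,\mathbb E\operatorname{Var}(X_u\mid\mathcal F_{j-1})\ \le\ \sum c_{uv}\Pr[X_u\ne X_v].\tag{8}$$

**Theorem 5.2.** *Suppose there is a template of depth $l$ and gap $\Gamma$. For every $1\le\alpha<\Gamma$ there are $k,C$ such that $\mathrm{fc}_{\rm SDP}(n,k,\alpha)\ge2^{n^{1/l}/\log^Cn}$ for all large $n$.*

*Proof.* Take the gadget of Theorem 4.1 with a small $\delta$. The vertices of our instance are the tuples $(u,x_1,\dots,x_{\ell(u)})$ with $u\in U$ and $x_i\in\mathcal X$. For $x\in\mathcal X^l$, abbreviate such a tuple to $u[x]$.

Draw $l$ independent pairs $(x_i,x_i')$ from the gadget. The instance is the expectation of the following weights.

- Place the capacity $c_{uv}$ and the demand $d_{uv}$ between $u[x]$ and $v[x]$.
- For each terminal $(u,j)$, place the demand $w_{u,j}$ between $u[x]$ and $u[x_1,\dots,x_{j-1},x_j',\dots,x_l']$.
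- For each terminal $(u,j)$ and each $j\le i\le\ell(u)$, place $w_{u,j}$ times the gadget capacities on the copy of $\mathcal X$ obtained by varying $x_i$ in $u[x]$. We call these capacities *auxiliary*.

*Treewidth.* Take the tree of sequences $(B_1,\dots,B_j)$ of blocks, with $0\le j\le l$. The bag of such a sequence contains all $u[x]$ with $\ell(u)\le j$ and $x_i\in B_i$ for $i\le\ell(u)$. This is a tree decomposition of the supply graph, of width at most $k=|U|K^l$.

*Soundness.* Expanding $(A_+-A_-)^{\otimes t}$ and using property 2 of the gadget gives
$$A^{\otimes t}\succeq\Pi^{\otimes t}-\sum_{i=1}^tI^{\otimes(i-1)}\otimes A_-\otimes I^{\otimes(t-i)}.\tag{9}$$
Indeed, $A_+^{\otimes t}\succeq\Pi^{\otimes t}$, and the sum of all the other tensor products is dominated by the sum in (9).

Fix a cut $f$, a terminal $(u,j)$ and a prefix $x_1,\dots,x_{j-1}$. Let $\mu$ be the conditional mean of $f(u[x])$. Let $\Sigma$ be the sum, over $j\le i\le\ell(u)$, of the expected gadget capacity cut in direction $i$. By (9), the demand pair is separated with probability at most
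$$\tfrac12\big(1-\mu^2+l\delta+\Sigma\big).$$
By a union bound, this probability is also at most $1-|\mu|$. Use the second estimate when $|\mu|\ge1-\sqrt\delta$, and the first otherwise. In both cases we obtain the bound
$$(1+l\sqrt\delta)\,\frac{1-\mu^2}2+\Sigma.$$
Now apply (8) to $X_u=f(u[x])$, with $\mathcal F_j$ generated by $x_1,\dots,x_j$. It follows that $\mathrm{dem}(f)\le(1+l\sqrt\delta)\,\mathrm{cap}(f)$. We divide all demands by $1+l\sqrt\delta$, which makes the instance sound.

*Completeness.* An assignment $y$ defines the cut
$$f_y(u[x])=h_u\big(\beta_{x_1}(y),\dots,\beta_{x_l}(y)\big).$$
For every $y$, the bits $\beta_{x_i}(y)$ are independent and uniform. Put $C_0=\sum c_{uv}\Pr[h_u\ne h_v]$. Then $\mathrm{cap}(f_y)\le C_0+O(\delta)$, where the error comes from the auxiliary capacities and the implied constant depends only on the template.

A terminal demand is separated as in Definition 5.1 unless $\beta_{x_i}=\beta_{x_i'}$ for some $i$. For fixed $x,x'$, the resulting union bound involves only boundedly many bits of $y$, so it also holds under $\tilde{\mathbb E}$. Thus $\tilde{\mathbb E}\,\mathrm{dem}(f_y)\ge\Gamma C_0-O(\sqrt\delta)$. For small $\delta$, the nonnegative function
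$$g(y)=\mathrm{cap}(f_y)-\mathrm{dem}(f_y)/\alpha$$
therefore satisfies the hypotheses of Lemma 2.2.

*Lifting.* Let $b=O(\log^2m)$ be given by that lemma. Form $\mathcal X^*$ by taking a copy of each block for every choice of pointers for its at most $K$ bits. Then $|\mathcal X^*|\le K^2mb^K$. Use the vertices $u[x]$ with $x\in(\mathcal X^*)^l$.

A pointer $q\in[b]^m$ selects one copy of each block. We place our instance on the selected copies and leave the other vertices isolated. A string $\hat y$ determines a value of $\beta$ at every point of $\mathcal X^*$, by reading the bits to which that copy points. It thus defines a cut that does not depend on $q$.

The corresponding entry of the matrix in (1) is $g(\hat y_q)$. Hence $\mathrm{fc}_{\rm SDP}\ge2^m-1$ on at most $|U|(K^2mb^K)^l$ vertices. Given $n$, choose the largest available $m$ for which this number is at most $n$, and add isolated vertices. ∎

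## 6 SDP-hardness of SparsestCut

### 6.1 A simple example: the dyadic path

Our first template is a weighted form of the powering in [LR10, GTW13].

*Proof of Theorem 1.2(1).* Let $U$ consist of the multiples of $2^{-l}$ in $[0,1]$, with unit capacities between consecutive points. The points $0$ and $1$ have level $0$ and direct demand $2^{-l}$. For $j\ge1$, an odd multiple $u$ of $2^{-j}$ has level $j$, and $(u,j)$ is a terminal of weight $2^{j-l}$.

The bits $\xi$ select an edge of the path by repeated halving, and the intended values change sign across this edge only. The capacity is $1$. At each level $j$, exactly one terminal changes its value when $\xi$ is replaced with $\xi^{(j)}$. The demand is thus $2^{-l}+\sum_{j=1}^l2^{j-l}=2-2^{-l}$.

For soundness, let $N_j$ be the expected number of sign changes along the points of level at most $j$. Consider a point $u$ of level $j$ and its two neighbors among the points of lower level, and condition on $\mathcal F_{j-1}$. If the neighbors differ, then $u$ adds no sign change and $\frac12\operatorname{Var}X_u\le\frac12$. If they agree and $X_u$ differs from them with probability $p$, then $u$ adds $2p$ sign changes in expectation and $\frac12\operatorname{Var}X_u\le2p$. Hence
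$$\frac12\sum_{\ell(u)=j}\mathbb E\operatorname{Var}(X_u\mid\mathcal F_{j-1})\le N_j-\frac{N_{j-1}}2.$$
With the weights $2^{j-l}$, the right sides telescope to $N_l-2^{-l}N_0$. This proves (8), and Theorem 5.2 applies. ∎

### 6.2 A test for modularity

To reach gap $2$ at finite depth, we use a component that behaves like an edge $st$ but also penalizes violations of an equation $x+x'=s+t$. In this subsection we use the same letter for a vertex and its value.

Let $s,t,x,x'$ be vertices of level at most $l$ whose intended values satisfy this equation. A *half-diamond* adds a vertex $p$ of level $l+1$ and vertices $q,r$ of level $l+2$. Its capacities are the sum of four paths of unit capacity:
$$s\,x\,p\,t,\qquad s\,x'\,q\,t,\qquad s\,r\,p\,t,\qquad s\,r\,q\,t.$$
Its terminals are $(p,l+1)$, $(q,l+2)$ and $(r,l+1)$, each of weight $1/2$. The intended values are as follows.

- If $s=t$, then $p=q=r=s$.
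- If $s\ne t$ and $x=s$, then $p=r=\xi_{l+1}$ and $q=t$.
- If $s\ne t$ and $x'=s$, then $q=r=\xi_{l+2}$ and $p=t$.

A *diamond* consists of a half-diamond and a second one, on new vertices, with $s$ and $t$ exchanged. When $s\ne t$, the intended values cut each path once, and two terminals in each half change sign. So a diamond contributes capacity $8\Pr[s\ne t]$ and demand $2\Pr[s\ne t]$ to the completeness condition.

The *surplus* of a diamond is its contribution to the right side of (8) minus its contribution to the left side.

**Lemma 6.1.** *The surplus of a diamond is at least $7\Pr[s\ne t]+\frac1{36}\Pr[x+x'\ne s+t]$.*

*Proof.* Condition on $\mathcal F_l$, so that $s,t,x,x'$ are fixed, and consider one half. Each path is cut $\mathbf 1[s\ne t]$ times plus a nonnegative even excess. Let $e$ be the expected total excess of the four paths, and put
$$G=\operatorname{Var}p+\mathbb E\operatorname{Var}(q\mid\mathcal F_{l+1})+\operatorname{Var}r.$$
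The surplus of this half is $4\cdot\mathbf 1[s\ne t]+e-G/4$. If one of the two values of a variable forces an excess on some path, then its variance is at most twice the expected excess of that path.

Suppose $s=t$. Applying this observation to the first three paths gives $G\le2e$. If $x+x'\ne s+t$, then also $e\ge2$. The claim follows in this case.

Now suppose $s\ne t$, say $s=1$ and $t=-1$. The observation applies to $p$ if $x=t$, and to $q$ if $x'=t$. Thus
$$G\le1+\mathbf 1[x=s]+\mathbf 1[x'=s]+2e.\tag{10}$$
We show that (10) improves by $1/9$ when $x=x'=s$. Put $\bar q=\mathbb E[q\mid\mathcal F_{l+1}]$. The last two paths give
$$\frac{1-\mathbb Er}2=\Pr[r=-1]\le\Pr[p=q=-1]+\frac e2=\frac{\mathbb E[(1-p)(1-\bar q)]}4+\frac e2.$$
Since $3-G=(\mathbb Ep)^2+\mathbb E\bar q^2+(\mathbb Er)^2$, the Cauchy–Schwarz inequality yields
$$1-2e\le|\mathbb Ep|+2\,\mathbb E|\bar q|+2|\mathbb Er|\le3\sqrt{3-G}.$$
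Hence $G\le3-\frac19+2e$, as claimed.

In the second half, $s$ and $t$ are exchanged. Summing over both halves gives
$$G_{\rm total}\le4-\tfrac19\mathbf 1[x=x']+2e_{\rm total}.$$
The surplus is therefore at least $7+\frac1{36}\mathbf 1[x=x']$. For $s\ne t$, the condition $x=x'$ is the same as $x+x'\ne s+t$. ∎

### 6.3 A template with gap 2

**Theorem 6.2.** *There is a template with gap $2$.*

*Proof.* Put $\rho=10^{-5}$ and $l=\rho^{-4}$. The template has depth $l+2$ and no direct demands. Let $\nu$ be the distribution on $\{0,\dots,l\}$ with $\nu_0=\rho$ and $\nu_j=(1-\rho)/l$ for $j\ge1$.

For $0\le j\le l$, take vertices $u_j^+,u_j^-$ of level $j$ with intended values $\pm\xi_j$, where $\xi_0=1$. For $j\ge1$, both $(u_j^\pm,j)$ are terminals of weight $7/(2l)$.

For each ordered triple $(j_1,j_2,j_3)\in\{0,\dots,l\}^3$, add eight vertices of level $l$, indexed by $\epsilon\in\{\pm1\}^3$. Their intended values are
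$$\operatorname{Maj}(\epsilon_1\xi_{j_1},\epsilon_2\xi_{j_2},\epsilon_3\xi_{j_3}).$$
For each of the twelve edges of this cube, add a diamond with all weights scaled by $\nu_{j_1}\nu_{j_2}\nu_{j_3}/12$. Its vertices $x,x'$ are the ends of the edge. Its vertices $s,t$ are the two vertices $u_{j_i}^{\epsilon_i}$ whose signs are fixed along the edge, and these may coincide. The required equation holds because
$$\operatorname{Maj}(a,b,c)+\operatorname{Maj}(a,b,-c)=a+b.$$

*Completeness.* The scaling factors sum to $1$, and $s\ne t$ holds for half of the diamonds of each cube. The capacity is thus $4$, and the demand is $1+7=8$.

*Soundness.* Put
$$Y_j=\tfrac12\big(X_{u_j^+}+X_{u_j^-}\big)\in\{-1,0,1\},\qquad \bar Y=\sum_j\nu_jY_j,\qquad V=\sum_{i,j}\nu_i\nu_j\mathbf 1[Y_i\ne Y_j].$$
Suppose all twelve equations of a cube hold. Summing them in each of the three directions shows that the sum of the eight values equals each of
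$$4(Y_{j_1}+Y_{j_2}),\qquad 4(Y_{j_1}+Y_{j_3}),\qquad 4(Y_{j_2}+Y_{j_3}).$$
So $Y_{j_1}=Y_{j_2}=Y_{j_3}$. Also, the weighted average of $\mathbf 1[s\ne t]$ over all diamonds is $(1-\bar Y^2)/2$. By Lemma 6.1, the diamonds have total surplus at least
$$\tfrac72\big(1-\mathbb E\bar Y^2\big)+\tfrac1{432}\,\mathbb EV.$$

Let $m_j=\mathbb E[Y_j\mid\mathcal F_{j-1}]$. By convexity, the terminals $(u_j^\pm,j)$ contribute at most $\frac72\big(1-\frac1l\sum_{j\ge1}\mathbb Em_j^2\big)$ to the left side of (8). It remains to prove
$$\mathbb E\bar Y^2-\frac1l\sum_{j=1}^l\mathbb Em_j^2\le\frac{\mathbb EV}{1512}.\tag{11}$$

Let $S=\frac1l\sum_{j\ge1}Y_j$, and let $\phi$ be the fraction of indices $j\ge1$ with $Y_j\ne Y_0$. Then $V\ge\rho\phi$ and $(S-Y_0)^2\le4\phi$. Moreover,
$$S(Y_0-S)\le|S|(1-|S|)\le\operatorname{dist}(S,\{-1,0,1\})\le\frac1{l^2}\sum_{i,j\ge1}|Y_i-Y_j|\le8V.$$
Since $\bar Y=S+\rho(Y_0-S)$, we obtain
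$$\bar Y^2-S^2\le16\rho V+4\rho^2\phi\le20\rho V.\tag{12}$$

Next, put $M=\frac1l\sum_{j\ge1}(Y_j-m_j)$. Its summands are martingale differences and $Y_0$ is deterministic. Hence $\mathbb EM=0$ and $\mathbb EM^2\le4\,\mathbb E\phi/l$. By convexity and Cauchy–Schwarz,
$$\frac1l\sum_{j=1}^l\mathbb Em_j^2\ge\mathbb E(S-M)^2\ge\mathbb ES^2-2\,\mathbb E[(S-Y_0)M]\ge\mathbb ES^2-\frac{8\,\mathbb E\phi}{\sqrt l}\ge\mathbb ES^2-8\rho\,\mathbb EV.$$
Together with (12), this bounds the left side of (11) by $28\rho\,\mathbb EV\le\mathbb EV/1512$. ∎

*Proof of Theorem 1.1.* Apply Theorem 5.2 to the template of Theorem 6.2, with $\alpha=2-\varepsilon$. The depth is $10^{20}+2$ for every $\varepsilon$, so we may take $c=10^{-21}$. ∎

## 7 A subexponential uniform LP with factor 12/7

We combine the conditional sampling of [GTW13] with cuts that lie inside a single component.

*Proof of Theorem 1.2(2).* A graph of treewidth $k$ has a set $R$ of $O(k\sqrt n)$ vertices whose removal leaves components of size at most $\sqrt n$. To find it, repeatedly take a lowest node of a rooted tree decomposition whose subtree has more than $\sqrt n$ remaining vertices, add its bag to $R$, and discard the vertices of that subtree.

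Use the Sherali–Adams program with consistent distributions on cuts of all sets of $O(k\sqrt n)$ vertices. It has size $n^{O(k\sqrt n)}$ and does not depend on the instance. Fix a sound instance and a feasible point. Let $D(u,v)$ be the local probability of separating $u$ and $v$. We define two $\ell_1$ semimetrics.

For $D_1$, sample the cut on $R$, and then extend it to each component independently, using the conditional local distributions. Let $D_1(u,v)$ be the probability of separation.

For $D_2$, sample the cut on $R$, and let $p_v$ be the conditional probability that $v$ has value $1$. For a component $C$, put $g_C(v)=\min\{p_v,1-p_v\}$ on $C$ and $g_C(v)=0$ elsewhere. Define
$$D_2(u,v)=\mathbb E\sum_C|g_C(u)-g_C(v)|.$$

Put $D'=\frac23D_1+\frac13D_2$. If $u,v\in R\cup C$ for one component $C$, then $D_1=D$ and $D_2\le D$, so $\frac23D\le D'\le D$. This covers all supply edges.

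Now let $u,v$ lie in different components, and condition on the cut on $R$. Write $p=p_u$ and $q=p_v$. By symmetry, assume $p\le q$ and $p+q\le1$. The conditional value of $D$ is at most $p+q$, and that of $D'$ is
$$\tfrac23(p+q-2pq)+\tfrac13\big(p+\min\{q,1-q\}\big).$$
This is at least $\frac7{12}(p+q)$ exactly when
$$5p+q+4\min\{q,1-q\}-16pq\ge0.$$
For $q\le1/2$, this follows from $4pq\le p+q$. For $q>1/2$, the left side decreases in $q$, and at $q=1-p$ it equals $(1-4p)^2$.

Thus $D'\ge\frac7{12}D$ on all pairs. Since $D'$ is a nonnegative combination of cuts and the instance is sound,
$$\mathrm{cap}(D)\ge\mathrm{cap}(D')\ge\mathrm{dem}(D')\ge\tfrac7{12}\,\mathrm{dem}(D).\qquad∎$$

It remains open to find the best exponent $c$ in Theorem 1.1, and the best factor achievable by small semidefinite programs for each fixed treewidth.
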